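\documentclass[11pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[A short derivation of the speed]
{A Short Derivation of the Speed of a Random Walk Excited by Its Recent History}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider a nearest neighbor walk on $\mathbb Z$ whose probability of jumping
to the right is an increasing step function, with values $p_0<\cdots<p_l$, of
the number of right jumps among its last $N$. Pinsky found the speed of this
walk and its limit as $N\to\infty$. We give a short proof of his results. The
stationary law of $N+1$ consecutive jumps is proportional to the pointwise
maximum of $l+1$ weighted Bernoulli product measures, and replacing the maximum
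by the sum causes an exponentially small error. This yields the limiting speed
in the critical and noncritical cases together, with no use of large
deviations, and with an error bound that is uniform in the thresholds.
\end{abstract}

\maketitle

\section{Introduction and Statement of Results}

A reinforced or excited random walk usually reacts to its earlier visits to the
site it occupies; see the surveys \cite{Pem} and \cite{KZ}. Pinsky \cite{P1}
studied a walk that reacts instead to its last $N$ jumps, wherever they were
made. His main results are a formula for the speed and the identification of
its limit as $N\to\infty$. The purpose of this note is to prove them more
simply. We recover all six theorems of \cite{P1}, which we cite by their numbers
in the arXiv version.

Fix integers $0=M_0<M_1<\cdots<M_l<M_{l+1}=N+1$, with $l\ge1$, and numbers
$0<p_0<\cdots<p_l<1$. Define $g$ on $\{0,\dots,N\}$ by
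\begin{equation}\label{g}
g(j)=p_i\quad\text{for } M_i\le j<M_{i+1}.
\end{equation}
The walk $\{X_n\}_{n=0}^\infty$ starts at $0$ and has jumps $\pm1$. Its first
$N$ jumps are independent, each equal to $+1$ with probability $g(0)$. Given the
past, each later jump equals $+1$ with probability $g(j)$, where $j$ counts the
right jumps among the preceding $N$. With empty products equal to $1$, put
$$
q_i=1-p_i,\qquad \theta_i=\frac{p_i}{q_i},\qquad
c_i=\prod_{k=1}^i\theta_{k-1}^{M_k-M_{k-1}},\qquad 0\le i\le l.
$$

\begin{theorem}[{\cite[Theorems 1 and 3]{P1}}]\label{speed}
Almost surely, $X_n/n$ converges to
\begin{equation}\label{formula}
s_N=\frac{\sum_{i=0}^l\frac{c_i}{q_i}\sum_{j=M_i}^{M_{i+1}-1}
(\frac{2j}N-1)\binom Nj\theta_i^{j-M_i}}
{\sum_{i=0}^l\frac{c_i}{q_i}\sum_{j=M_i}^{M_{i+1}-1}
\binom Nj\theta_i^{j-M_i}}.
\end{equation}
\end{theorem}

The asymptotic analysis of the truncated binomial sums in \eqref{formula} is the
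laborious part of \cite{P1}. We bypass it with the following estimate. Let
$$
W_i=\frac{c_i}{p_i^{M_i}q_i^{N+1-M_i}},\qquad
w_i=\frac{W_i}{W_0+\cdots+W_l},\qquad
\rho=\max_{i<j}\big(\sqrt{p_ip_j}+\sqrt{q_iq_j}\big).
$$
Since the $p_i$ are distinct, the Cauchy--Schwarz inequality gives $\rho<1$.

\begin{theorem}\label{estimate}
For every $N$ and every choice of the thresholds,
$$
\Big|s_N-\sum_{i=0}^lw_i(2p_i-1)\Big|\le l\rho^{N+1}.
$$
\end{theorem}

Now keep $l$ and the $p_i$ fixed, let $N\to\infty$, and suppose that
$M_i/N\to r_i$ for each $i$. Thus $r_0=0$ and $r_{l+1}=1$, and some of the $r_i$
may coincide. For $0\le i\le l$, define
\begin{align*}
J_i&=\frac1{p_i^{r_i}q_i^{1-r_i}}\prod_{k=1}^i\theta_{k-1}^{r_k-r_{k-1}},\\
A_i(N)&=\theta_i^{-(M_i-Nr_i)}
\prod_{k=1}^i\theta_{k-1}^{(M_k-Nr_k)-(M_{k-1}-Nr_{k-1})}.
\end{align*}
Let $I$ be the set of indices that maximize $J_i$ among those satisfying
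$r_i<p_i<r_{i+1}$.

\begin{theorem}[{\cite[Theorem 4]{P1}}]\label{limit}
\noindent i. If $I=\{i_0\}$, then $s_N\to2p_{i_0}-1$.

\noindent ii. Suppose that $A_i(N)\to\alpha_i\in[0,\infty]$ for each $i\in I$,
that these limits are not all zero, and that at most one of them is infinite.
Then
\begin{equation}\label{tie}
\lim_{N\to\infty}s_N=
\frac{\sum_{i\in I}\frac{\alpha_i}{q_i}(2p_i-1)}
{\sum_{i\in I}\frac{\alpha_i}{q_i}},
\end{equation}
where the right hand side means $2p_i-1$ if $\alpha_i=\infty$.
\end{theorem}

\begin{remark}
The condition that the $\alpha_i$ are not all zero is implicit in \cite{P1},
since otherwise \eqref{tie} reads $0/0$. The proof gives the statement
\eqref{general} below, which needs no hypothesis on the $A_i(N)$.
\end{remark}

For a single threshold the answer takes the following form.

\begin{corollary}[{\cite[Theorem 2]{P1}}]\label{single}
Let $l=1$ and $r^*=\log(q_0/q_1)/\log(\theta_1/\theta_0)$. Then $r^*$ is strictly
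increasing in $p_0$ and in $p_1$, and $p_0<r^*<p_1$. The speed $s_N$ tends to
$2p_1-1$ if $r_1<r^*$, and to $2p_0-1$ if $r_1>r^*$. If $r_1=r^*$ and
$(\theta_0/\theta_1)^{M_1-Nr^*}\to\alpha\in[0,\infty]$, then
$$
\lim_{N\to\infty}s_N=\frac{(2p_0-1)q_1+(2p_1-1)q_0\alpha}{q_1+q_0\alpha},
$$
which means $2p_1-1$ if $\alpha=\infty$.
\end{corollary}

The method also describes the jumps themselves. The next result strengthens
\cite[Theorem 5]{P1}, which gives the convergence of any fixed number of jumps.

\begin{theorem}\label{weak}
Suppose that $I=\{i_0\}$. If the times $T_N$ grow sufficiently fast, then the
total variation distance between the $N+1$ jumps following time $N+T_N$ and
$N+1$ independent jumps, each to the right with probability $p_{i_0}$, tends to
$0$.
\end{theorem}

Finally, let $G:[0,1]\to(0,1)$ be continuous, and replace \eqref{g} by
$g(j)=G(j/N)$. The speed still exists, as shown in section \ref{speedproof}, and
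we denote it by $s(N;G)$. The function $G$ need not be monotone.

\begin{theorem}[{\cite[Theorem 6]{P1}}]\label{Gthm}
The function
$$
F(x)=\int_0^x\log\frac{G(y)}{1-G(y)}\,dy-x\log x-(1-x)\log(1-x)
$$
attains its maximum on $(0,1)$, and every maximizer is a fixed point of $G$. If
there is only one maximizer $p^*$, as happens when $G$ has only one fixed point,
then $s(N;G)\to2p^*-1$.
\end{theorem}

We now compare our argument with earlier ones. The invariant measure of the last
$N$ jumps is known. It is derived in \cite{P1} by working through the balance
equations, and it had appeared earlier in the physics literature, in
\cite{UYKM} for linear $g$ and in \cite{AMUY1,AMUY2} for general $g$. For linear
$g$, see also the finite memory P\'olya process of \cite{AF}, and \cite{BGMPT},
where the exchangeability of this measure is used. We verify invariance by
looking at $N+1$ jumps, which reduces it to a symmetry.

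The main simplification is in Theorem \ref{limit}. Its proof in \cite{P1} uses
Cram\'er's theorem and Laplace's method, with three cases for the growth rate of
each sum, then a comparison of these rates in four cases, and then a separate
change of measure for part (ii). The sequel \cite{P2} allows general jump
distributions. It also rests on large deviations, leaves out the critical cases,
and treats several thresholds only for a delayed version of the walk. Here we
observe that the stationary law of $N+1$ jumps is a normalized maximum of
weighted product measures. To pass from the maximum to the sum we use the
classical Bhattacharyya bound on the error of a Bayes test \cite{K,L}, whose
brief proof is included. We know of no earlier use of this representation for
the walk, or of Theorem \ref{estimate}. The proof of Theorem \ref{Gthm} is the
Laplace argument of \cite{P1} in abbreviated form.

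The two facts about the invariant measure are proved in section \ref{chain}.
Theorems \ref{speed} and \ref{estimate} are deduced in section \ref{speedproof},
and Theorem \ref{limit} and Corollary \ref{single} in section \ref{limitproof}.
Sections \ref{weakproof} and \ref{Gproof} treat Theorems \ref{weak} and
\ref{Gthm}.

\section{The chain of recent jumps and its invariant measure}\label{chain}

Let $\xi_n\in\{0,1\}$ indicate that the $n$th jump is to the right, and write
$|z|$ for the number of ones in a binary word $z$. For any
$g:\{0,\dots,N\}\to(0,1)$, the windows
$$
Z_n=(\xi_{n+1},\dots,\xi_{n+N}),\qquad n\ge0,
$$
form a Markov chain on $\{0,1\}^N$ that can pass from any state to any state in
exactly $N$ steps. We use the standard facts about such a chain
\cite[Chapter 1]{N}: it has a unique invariant probability measure, and from any
initial distribution the law of $Z_n$ converges to this measure, while time
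averages converge almost surely to the corresponding means.

Put
$$
a_k=\prod_{j=0}^{k-1}\frac{g(j)}{1-g(j)},\qquad 0\le k\le N+1,
$$
and define a probability measure on $\{0,1\}^{N+1}$ by $\nu(z)=Ca_{|z|}$, where
$C$ normalizes.

\begin{proposition}\label{invariant}
The invariant probability measure of $\{Z_n\}$ is
\begin{equation}\label{mu}
\mu(v)=\frac{Ca_{|v|}}{1-g(|v|)},\qquad v\in\{0,1\}^N.
\end{equation}
If $Z_n$ has law $\mu$, then $(\xi_{n+1},\dots,\xi_{n+N+1})$ has law $\nu$.
\end{proposition}

\begin{proof}
Let $z$ have law $\nu$, and let $v\in\{0,1\}^N$ with $|v|=j$. The event
$(z_1,\dots,z_N)=v$ has probability $C(a_j+a_{j+1})=\mu(v)$. Given this event,
$z_{N+1}=1$ with probability $a_{j+1}/(a_j+a_{j+1})=g(j)$. So the passage from
$(z_1,\dots,z_N)$ to $(z_2,\dots,z_{N+1})$ is one step of the chain started from
$\mu$. These two words have the same law, because $\nu$ is invariant under
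permutations of the coordinates.
\end{proof}

Now let $g$ be the step function \eqref{g}, and let
$\beta_i(z)=p_i^{|z|}q_i^{N+1-|z|}$ be the Bernoulli$(p_i)$ product measure on
$\{0,1\}^{N+1}$.

\begin{proposition}\label{mixture}
We have $\nu(z)=C\max_iW_i\beta_i(z)$ for all $z$. Moreover, the mixture
$\lambda=\sum_iw_i\beta_i$ satisfies
\begin{equation}\label{TV}
|\nu(B)-\lambda(B)|\le\frac l2\,\rho^{N+1}
\quad\text{for all } B\subset\{0,1\}^{N+1}.
\end{equation}
\end{proposition}

\begin{proof}
We have $a_{k+1}/a_k=\theta_m$ for $M_m\le k<M_{m+1}$, so $a_{M_i}=c_i$. Since
$\theta_0<\cdots<\theta_l$, the sequence $k\mapsto a_k\theta_i^{-k}$ decreases up
to $k=M_i$, is constant from $M_i$ to $M_{i+1}$, and increases afterwards. Hence
\begin{equation}\label{envelope}
a_k\ge c_i\theta_i^{k-M_i}=W_i\,p_i^kq_i^{N+1-k},
\quad\text{with equality if } M_i\le k\le M_{i+1}.
\end{equation}
These intervals cover $\{0,\dots,N+1\}$, which proves the first claim.

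Nonnegative numbers $x_0,\dots,x_l$ satisfy
$$
0\le\sum_ix_i-\max_ix_i\le\sum_{i<j}\sqrt{x_ix_j},
$$
because each $x_j$ is at most its geometric mean with the largest one. Take
$x_i=w_i\beta_i(z)$ and sum over $z$. By the binomial theorem,
$\sum_z\sqrt{\beta_i(z)\beta_j(z)}=(\sqrt{p_ip_j}+\sqrt{q_iq_j})^{N+1}$. So the
function $f=\max_iw_i\beta_i$ has total mass $1-\varepsilon$, where
$$
0\le\varepsilon\le\rho^{N+1}\sum_{i<j}\sqrt{w_iw_j}
\le\rho^{N+1}\sum_{i<j}\frac{w_i+w_j}2=\frac l2\,\rho^{N+1}.
$$
By the first claim $f$ is proportional to $\nu$, and therefore
$(1-\varepsilon)\nu=f\le\lambda$. Thus $\nu(B)-\lambda(B)\le\varepsilon$ for every
$B$. Applying this also to the complement of $B$ gives \eqref{TV}.
\end{proof}

\section{Proof of Theorems \ref{speed} and \ref{estimate}}\label{speedproof}

We have $X_n=\sum_{m=1}^n(2\xi_m-1)$, and $\xi_m$ is the first coordinate of
$Z_{m-1}$. For any $g$, the ergodic theorem and Proposition \ref{invariant}
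therefore give, almost surely,
\begin{equation}\label{ergodic}
\lim_{n\to\infty}\frac{X_n}n=2\nu(z_1=1)-1
=\sum_{v\in\{0,1\}^N}\Big(\frac{2|v|}N-1\Big)\mu(v).
\end{equation}
The second equality holds because all coordinates have the same mean.

Let $g$ be given by \eqref{g}. By \eqref{mu} and \eqref{envelope}, each of the
$\binom Nj$ words $v$ with $|v|=j$ has $\mu(v)=Cc_i\theta_i^{j-M_i}/q_i$ when
$M_i\le j<M_{i+1}$. So the last expression in \eqref{ergodic} is
\eqref{formula}, which proves Theorem \ref{speed}. Theorem \ref{estimate} follows
from the middle expression and \eqref{TV} with $B=\{z_1=1\}$, since
$\lambda(B)=\sum_iw_ip_i$. \hfill$\square$

\section{Proof of Theorem \ref{limit} and Corollary \ref{single}}
\label{limitproof}

We first check that $I$ is the set of maximizers of $J_i$ over all of
$\{0,\dots,l\}$. Let $h_r(p)=p^r(1-p)^{1-r}$. On $(0,1)$, this function is strictly
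increasing for $p\le r$ and strictly decreasing for $p\ge r$. From the definition
of $J_i$,
$$
\frac{J_i}{J_{i-1}}=\frac{h_{r_i}(p_{i-1})}{h_{r_i}(p_i)},\qquad 1\le i\le l.
$$
If $p_i\le r_i$, then $i\ge1$ and $J_{i-1}>J_i$. If $p_i\ge r_{i+1}$, then $i<l$
and $J_{i+1}>J_i$. So every maximizer satisfies $r_i<p_i<r_{i+1}$, as required.

The definitions also give
$$
W_i=\frac{A_i(N)}{q_i}\,J_i^N,\qquad A_i(N)=e^{o(N)}.
$$
The factors $J_i^N$ with $i\in I$ are equal, and the others are exponentially
smaller. Hence $w_i\to0$ for $i\notin I$, and Theorem \ref{estimate} yields
\begin{equation}\label{general}
s_N=\frac{\sum_{i\in I}\frac{A_i(N)}{q_i}(2p_i-1)}
{\sum_{i\in I}\frac{A_i(N)}{q_i}}+o(1).
\end{equation}
Both parts of Theorem \ref{limit} are special cases of \eqref{general}.
\hfill$\square$

\medskip

For the corollary, note that $q_0/q_1=(\theta_1/\theta_0)^{r^*}$. Thus
$$
\frac{W_1}{W_0}=\Big(\frac{q_0}{q_1}\Big)^{N+1}
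\Big(\frac{\theta_0}{\theta_1}\Big)^{M_1}
=\frac{q_0}{q_1}\Big(\frac{\theta_0}{\theta_1}\Big)^{M_1-Nr^*},
$$
and all three limits follow from Theorem \ref{estimate}. Next put
$t_i=\log\theta_i$ and $\sigma(t)=e^t/(1+e^t)$. Then
$$
r^*=\frac{\log(1+e^{t_1})-\log(1+e^{t_0})}{t_1-t_0}
=\int_0^1\sigma\big((1-u)t_0+ut_1\big)\,du.
$$
Since $\sigma$ is strictly increasing and $\sigma(t_i)=p_i$, the claims about
$r^*$ follow. \hfill$\square$

\section{Proof of Theorem \ref{weak}}\label{weakproof}

All distances here are in total variation. Take $T_N$ so large that the law of
$Z_n$ is within $1/N$ of $\mu$ for every $n\ge T_N$. Appending one more jump does
not increase the distance. So by Proposition \ref{invariant}, the law of
$(\xi_{n+1},\dots,\xi_{n+N+1})$ is within $1/N$ of $\nu$ for such $n$, and in
particular for $n=N+T_N$. By \eqref{TV}, it is then within
$$
\frac1N+\frac l2\,\rho^{N+1}+(1-w_{i_0})
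$$
of $\beta_{i_0}$. We showed in section \ref{limitproof} that $w_{i_0}\to1$.
\hfill$\square$

\section{Proof of Theorem \ref{Gthm}}\label{Gproof}

The function $F$ extends continuously to $[0,1]$, and on $(0,1)$,
$$
F'(x)=\log\frac{G(x)}{1-G(x)}-\log\frac x{1-x}.
$$
This is positive near $0$ and negative near $1$. So $F$ attains its maximum over
$[0,1]$ only at interior points, and $G(x)=x$ at each of them.

By \eqref{mu} and \eqref{ergodic}, $s(N;G)$ is the average of $2j/N-1$ over
$0\le j\le N$ with weights $u_j=\binom Nja_j/(1-G(j/N))$. Write $x=j/N$. The
Riemann sum $\frac1N\log a_j$ differs from $\int_0^x\log\frac{G(y)}{1-G(y)}\,dy$ by
$o(1)$, uniformly in $j$. Also, $\binom Njx^j(1-x)^{N-j}$, with $0^0=1$, is the
largest of the $N+1$ probabilities of the binomial$(N,x)$ distribution, so it
lies between $1/(N+1)$ and $1$. Therefore
$$
u_j=e^{NF(j/N)+o(N)},\quad\text{uniformly in } 0\le j\le N.
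$$
Suppose that $p^*$ is the only maximizer, and fix $\delta>0$. There is an
$\eta>0$ such that $F(x)\le F(p^*)-\eta$ whenever $|x-p^*|\ge\delta$. The indices
with $|j/N-p^*|\ge\delta$ thus have total weight at most
$e^{N(F(p^*)-\eta)+o(N)}$, whereas $u_{\lfloor Np^*\rfloor}=e^{NF(p^*)+o(N)}$.
Hence $\limsup_N|s(N;G)-(2p^*-1)|\le2\delta$, and $\delta$ is arbitrary.
\hfill$\square$

\end{document}
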